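\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\var}{\mathcal V}
\newcommand{\SD}{\mathrm{SD}(\vee)}

\begin{document}

\title{CD has bounded width, even for infinite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $(2,3)$-minimal instance of the constraint satisfaction problem over a congruence distributive variety has a solution, with no finiteness assumption on the algebras. This extends the theorem of Carvalho, Dalmau, Markovi\'c and Mar\'oti on finite algebras in CD(4), and the later theorem of Barto and Kozik on finite algebras with J\'onsson terms. We also show that an idempotent variety with this property is congruence join semidistributive, and that join semidistributivity is sufficient for instances of finite diameter.
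\end{abstract}

\maketitle

\section{Introduction}

A constraint satisfaction problem (CSP) has bounded width if every instance that passes a fixed local consistency test has a solution. Feder and Vardi \cite{FV} showed that a near-unanimity polymorphism guarantees this, and Larose and Z\'adori \cite{LZ} proposed an algebraic characterization of the finite structures of bounded width. J\'onsson terms were an early test of their conjecture. Kiss and Valeriote \cite{KV} settled the case of finite algebras in CD(3), and Carvalho, Dalmau, Markovi\'c and Mar\'oti \cite{CDMM} that of finite algebras in CD(4). Barto and Kozik then treated J\'onsson chains of every length \cite{BKcd}. Finally they \cite{BK}, and independently Bulatov \cite{Bul}, proved that meet semidistributivity of the congruence lattices is the exact condition. Barto \cite{Bcollapse} and Bulatov showed that $(2,3)$-minimality is always enough, and Kozik \cite{Kozik} weakened the test further. For finite algebras the question is thus closed.

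Finiteness is essential in these arguments, which shrink the domains to minimal ideals or minimal absorbing subuniverses. It is also essential in the final result, since infinite semilattices need not have bounded width \cite{BodKar}. There are some positive results for arbitrary algebras. Bergman \cite{Bergman} showed that, in the presence of a near-unanimity term, consistency at a level depending on its arity yields a solution, and Barto, Kozik, Tan and Valeriote \cite{BKTV} refined his theorem. Mar\'oti and McKenzie \cite{MM} found weak near-unanimity terms in all congruence distributive varieties, which amounts to solving particular instances over free algebras.

In this paper we remove the finiteness assumption from the theorems of \cite{CDMM} and \cite{BKcd}. Every algebra with J\'onsson terms, of any cardinality, has bounded width, and $(2,3)$-minimality suffices for constraints of all arities. We also show that such a theorem cannot extend beyond join semidistributivity, and we reach this limit under a chain condition on binary relations.

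The main step is a loop theorem for relations of arbitrary arity. Its predecessors are the results on constant tuples in absorbing relations over finite algebras (see \cite{Kozik}), and the infinite loop lemmas of Ol\v s\'ak \cite{Olsak} and of \cite{BKTV}. We borrow tree patterns and Prague instances from \cite{BKcd,BK,Kozik}, and the use of J\'onsson terms along a path from \cite{Bfin,KKMM}. Mixing and local changes of solutions were studied for finite structures in \cite{BBDL}. Two devices take the place of finiteness. We compose local changes on the universal cover along an invariant order of a free group, and we use an easier case of the loop theorem to produce a term which keeps solutions on trees from drifting to infinity.

\section{Preliminaries}

\subsection{Constraint satisfaction problems and bounded width}

\begin{definition}
An \emph{instance} over a variety $\var$ consists of a finite set $V$ of variables, an algebra $A_v\in\var$ for each $v\in V$, and finitely many \emph{constraints}. A constraint is a nonempty subuniverse of $\prod_{v\in S}A_v$, where the nonempty set $S\subseteq V$ is its \emph{scope}. A \emph{solution} is an element of $\prod_{v\in V}A_v$ whose restriction to the scope of each constraint belongs to that constraint.

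The instance is \emph{$(2,3)$-minimal} if every set of at most three variables lies in some scope, and any two constraints have the same projection to each set of at most two variables lying in both scopes.
\end{definition}

In a $(2,3)$-minimal instance we may assume that $A_v$ is the common projection to $v$. Let $R_{uv}$ be the common projection to $(u,v)$, so that $R_{vv}$ is equality. The values in a pair of $R_{uv}$ are \emph{adjacent}. A \emph{walk} is a sequence $p=(v_0,\dots,v_l)$ of variables, and $R_p=R_{v_0v_1}\circ\dots\circ R_{v_{l-1}v_l}$. Powers of binary relations always refer to composition, except that $B^2$ means $B\times B$ for a set of values $B$.

\begin{observation}\label{ob:walk}
In a $(2,3)$-minimal instance, let $a_0,\dots,a_k$ be values of variables $x_0,\dots,x_k$, with consecutive values adjacent. If a walk $p$ from $x_0$ to $x_k$ has $x_0,\dots,x_k$ as a subsequence, then $(a_0,a_k)\in R_p$. In particular, if $p$ is closed and has length $l\ge1$, then $R_p$ is reflexive and $R_p^{-1}\subseteq R_p^{\,l}$.
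\end{observation}

Indeed, two adjacent values have a common neighbour at every variable. So we can travel from the chosen occurrence of $x_{i-1}$ to that of $x_i$ through values adjacent to $a_i$, and we necessarily arrive at $a_i$. After the chosen occurrence of $x_k$ we stay adjacent to $a_k$.

\begin{definition}
A $(2,3)$-minimal instance has \emph{finite diameter} if for every closed walk $p$ the chain $R_p\subseteq R_p^2\subseteq\cdots$ stabilizes.
\end{definition}

This holds, for example, if all constraints are definable in one $\omega$-categorical structure.

We use compactness in the following form: a countable system of first-order conditions, each finite part of which can be satisfied in a structure, can be satisfied in an ultrapower of it. An iterated ultrapower is again an ultrapower. An instance has a solution, and a relation has a constant tuple, as soon as one of its ultrapowers does.

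\subsection{Congruence distributive algebras}

From now on all varieties are idempotent. This is no restriction for algebras with J\'onsson terms, as we may forget their other operations. The free algebra on a set $X$ is $F(X)$. By idempotence, $X\times X$ generates $F(X)\times F(X)$.

Kazda, Kozik, McKenzie and Moore \cite{KKMM} proved that every congruence distributive (CD) variety has \emph{directed J\'onsson terms} $d_1,\dots,d_s$, which satisfy
\begin{gather*}
d_1(x,x,y)\approx x,\qquad d_s(x,y,y)\approx y,\qquad d_i(x,y,x)\approx x\quad(1\le i\le s),\\
d_i(x,y,y)\approx d_{i+1}(x,x,y)\quad(1\le i<s).
\end{gather*}
A variety is \emph{congruence join semidistributive}, or $\SD$, if in its congruence lattices $\alpha\vee\beta=\alpha\vee\gamma$ implies $\alpha\vee\beta=\alpha\vee(\beta\wedge\gamma)$. Every CD variety is $\SD$. We shall use the following consequence of $\SD$:
\begin{equation}\label{eq:sd}
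\text{if $\theta\vee\eta_i=1$ for $i=1,\dots,q$, then }\theta\vee\textstyle\bigwedge_i\eta_i=1.
\end{equation}

The next notion is a relative of the ideals in \cite{KV,CDMM} and of J\'onsson absorption.

\begin{definition}
A term $t(\bar x,\bar y)$ \emph{absorbs} the possibly empty tuple $\bar y$ if $\var$ satisfies $t(x,\dots,x,\bar y)\approx x$. A subset $I$ of $A\in\var$ is an \emph{ideal} if $t(\bar a,\bar b)\in I$ whenever $t$ absorbs $\bar y$, the entries of $\bar a$ lie in $I$, and those of $\bar b$ lie in $A$.
\end{definition}

Ideals are subuniverses, and singletons are ideals. Ideals are preserved by intersections, by preimages under homomorphisms, and by images under surjective homomorphisms. Each $d_i$ absorbs its middle variable.

\section{Main Theorem}

\begin{theorem}\label{th:main}
Every $(2,3)$-minimal instance over a congruence distributive variety has a solution.
\end{theorem}

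In the terminology of \cite{CDMM} this gives the following.

\begin{corollary}
Let $\mathbf B$ be a relational structure, finite or infinite, whose polymorphisms include a chain of J\'onsson operations. If $k\ge3$ bounds the arities of its relations, then $\mathbf B$ has width $(k-1,k)$.
\end{corollary}

To see this, take a winning $(k-1,k)$-strategy on a finite structure $\mathbf A$ and close it under the J\'onsson operations. It remains a winning strategy. Its members with a given nonempty domain of size at most $k$ form a constraint. These constraints form a $(2,3)$-minimal instance, whose solutions are homomorphisms $\mathbf A\to\mathbf B$.

Our second result shows how far the algebraic hypothesis can be weakened.

\begin{theorem}\label{th:sd}
An idempotent variety is congruence join semidistributive if and only if every $(2,3)$-minimal instance of finite diameter over it has a solution.
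\end{theorem}

We do not know whether the words ``of finite diameter'' can be deleted from Theorem~\ref{th:sd}. Theorem~\ref{th:main} is proved in the next two sections, and Theorem~\ref{th:sd} in the last one.

\section{The structure of relations}

\subsection{Maps on trees}

Fix $n\ge2$. Let $\Gamma$ be the free group on $g_1,\dots,g_{n-1}$, and put $g_n=1$. We call the elements of $\Gamma$ \emph{vertices} and the tuples $e_\gamma=(\gamma g_1,\dots,\gamma g_n)$ \emph{edges}. The incidence graph of vertices and edges is a tree, namely the universal cover of two points joined by $n$ parallel arcs. Left multiplication acts on it, transitively on vertices and on edges.

Distinct vertices of an edge are \emph{adjacent}, and the step from $\gamma g_i$ to $\gamma g_j$ has \emph{label} $(i,j)$. Any two vertices are joined by a unique shortest path, their \emph{geodesic}. A set $W$ of vertices is \emph{convex} if it contains the geodesics between its elements. A \emph{trace} of $W$ is an intersection of $W$ with an edge that has at least two elements.

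A set of vertices is \emph{$L$-sparse} if its elements are at pairwise distances greater than $L$. We need two classical facts about free groups. First, $\Gamma$ has a linear order invariant under right multiplication. Second, $\Gamma$ is residually finite. Hence for each $L$ it has a normal subgroup of finite index with $L$-sparse cosets: take one that contains no element other than $1$ within distance $L$ of $1$.

Let $T\subseteq A^n$. We write $T_{ij}$ for its projection to $(i,j)$, and $T_c$ for its projection to the positions of a trace $c$. A \emph{$T$-map} on $\Gamma$ is a map $\Gamma\to A$ sending each edge into $T$. We call $T$ \emph{smooth}, with \emph{domain} $B$, if all its unary projections are the same nonempty set $B$. In this case a $T$-map on a convex set $W$ is a map $W\to B$ whose restriction to each trace $c$ lies in $T_c$. Every such map extends to a $T$-map on $\Gamma$. The pairs of values that $T$-maps take at the ends of a geodesic form the composition of the relations $T_{ij}$ along its labels.

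\begin{definition}
A smooth relation $T$ with domain $B$ is \emph{mixing} if there is $D\ge1$ such that $T$-maps take every pair of values in $B^2$ at any two vertices at distance $D$, and hence also at any greater distance.
\end{definition}

\subsection{Mixing relations}

In this subsection $\var$ is $\SD$, $B\in\var$, and $T\le B^n$ is mixing with domain $B$ and constant $D$.

\begin{lemma}\label{le:sparse}
Every map from a $2D$-sparse set to $B$ extends to a $T$-map on $\Gamma$.
\end{lemma}

\begin{proof}
Root the tree at an element of the set. For every other element consider the last $D$ steps of the geodesic from the root to it. These paths have no vertices or edges in common. Define the map outwards from the root, using the mixing property on these paths and smoothness elsewhere.
\end{proof}

Let $H$ be any $n$-ary subpower of an algebra in $\var$. For $H$-maps $\sigma,\tau$ on $\Gamma$ write $\sigma\mathrel{\theta_H}\tau$ if, for every finite $W\subseteq\Gamma$, some $H$-map agrees with $\tau$ on $W$ and with $\sigma$ outside a finite set, and the same holds with $\sigma$ and $\tau$ interchanged.

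This relation is reflexive, symmetric and compatible. It is also transitive. Let $\sigma\mathrel{\theta_H}\tau\mathrel{\theta_H}\upsilon$, and let $\tau'$ agree with $\upsilon$ on $W$ and with $\tau$ outside a finite set $W'\supseteq W$. Choose $\sigma'$ agreeing with $\tau$ on $W'$ and its neighbours, and with $\sigma$ outside a finite set. Then replace $\sigma'$ by $\tau'$ on $W'$. Thus $\theta_H$ is a congruence of the algebra of $H$-maps.

\begin{lemma}\label{le:local}
We have $\theta_T=1$. Moreover, there is $\rho$ such that the value of any $T$-map on $\Gamma$ at any vertex $v$ can be changed to any element of $B$, keeping it a $T$-map, by altering it only within distance $\rho$ of $v$.
\end{lemma}

\begin{proof}
Let $O_1,\dots,O_q$ be the cosets of a normal subgroup of finite index, chosen to be $(4D+1)$-sparse. Let $\eta_i$ be the kernel of restriction to $O_i$. Call $j$ \emph{far from} $i$ if the distance between $O_i$ and $O_j$ exceeds $2D$. In that case $\eta_i\vee\eta_j=1$ by Lemma~\ref{le:sparse}. By \eqref{eq:sd}, $\eta_i\vee\mu_i=1$, where $\mu_i$ is the meet of the $\eta_j$ with $j$ far from $i$.

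If $j$ is not far from $i$ then, by invariance under the subgroup, every vertex of $O_j$ is within distance $2D$ of $O_i$. So two $\mu_i$-related maps differ only in the balls of radius $2D$ centred in $O_i$. No edge meets two of these balls, so we may exchange the maps on any collection of them. Hence $\mu_i\le\theta_T$ and $\theta_T\vee\eta_i=1$. Since $\bigwedge_i\eta_i=0$, \eqref{eq:sd} gives $\theta_T=1$.

For the second statement let $J$ be the set of all pairs $(\sigma,b)$, with $\sigma$ a $T$-map and $b\in B$. The coordinatewise power of $T$ on $B^J$ is mixing. Applying the first statement to it, we make all the required changes at the vertex $1$ within one finite set. Translation handles the other vertices.
\end{proof}

\begin{lemma}\label{le:finite}
$T$ has a finite subset which is smooth and mixing.
\end{lemma}

\begin{proof}
Choose a normal subgroup $N$ of finite index with $(2\rho+3)$-sparse cosets. We first find an $N$-invariant $T$-map. Let $\sigma:\Gamma\to B$ be any $N$-invariant map, and call an edge \emph{good} if $\sigma$ sends it into $T$. Suppose that $e=(v_1,\dots,v_n)$ is not good, and pick $t\in T$.

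Let $W_i$ be the set of vertices reachable from $v_i$ along good edges. These sets are convex and disjoint, and $\sigma$ is a $T$-map on each. By Lemma~\ref{le:local} we can alter $\sigma$ on $W_i$, within distance $\rho$ of $v_i$, so that it takes the value $t_i$ at $v_i$ and remains a $T$-map on $W_i$. Now $e$ is good, and good edges are still good. Make the same change around all $N$-translates of $e$; no edge meets two of the altered regions. As there are finitely many orbits of edges, repetition gives an $N$-invariant $T$-map $\sigma_0$. Its range $X_0$ is finite.

For each vertex $w$ at distance $D$ from $1$, and all $x,x'\in X_0$, Lemma~\ref{le:local} gives a $T$-map with values $x,x'$ at $1,w$ which agrees with $\sigma_0$ outside a finite set. Let $P$ consist of the tuples taken on edges by these finitely many maps. Then $P$ is finite and smooth, with domain $X$, say.

By translating these maps we find $D'$ with the following property: for each $x\in X$, some $P$-map takes the value $x$ at $1$ and values in $X_0$ at all vertices at distance at least $D'$ from $1$. Hence $P$ is mixing with constant $2D'+D$.
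\end{proof}

\begin{lemma}\label{le:mix}
$T$ contains a constant tuple.
\end{lemma}

\begin{proof}
Let $P\subseteq X^n$ be given by Lemma~\ref{le:finite}. Put $F=F(X)$, and let $S\le F^n$ be generated by $P$. Then $S$ is mixing with domain $F$. It suffices to find a constant tuple in $S$, since the natural homomorphism $F\to B$ sends $S$ into $T$. Let
\[
H=\{(\varphi_1,\dots,\varphi_n)\in(F^X)^n:\ (\varphi_1(p_1),\dots,\varphi_n(p_n))\in S\text{ for all }p\in P\}.
\]
Identifying the elements of $F$ with constant functions, we regard $S$-maps as $H$-maps. By Lemma~\ref{le:local} they all lie in one class of $\theta_H$. Another $H$-map sends every vertex to the inclusion $\iota:X\to F$.

Partition $\Gamma$ into finitely many sets to which Lemma~\ref{le:sparse} for $S$ applies. For such a set $O$ and $x\in X$, let $\eta_{O,x}$ be the kernel of $\varphi\mapsto(\varphi_v(x))_{v\in O}$ on the algebra of $H$-maps. By Lemma~\ref{le:sparse} every $H$-map is $\eta_{O,x}$-related to an $S$-map, so $\theta_H\vee\eta_{O,x}=1$. These finitely many kernels meet in $0$, so $\theta_H=1$ by \eqref{eq:sd}. Consequently there is an $H$-map $(\varphi_v)_{v\in\Gamma}$ such that $\varphi_v$ is a constant function for one vertex $v$, and $\varphi_v=\iota$ for all but finitely many $v$.

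Extend each $\varphi_v$ to an endomorphism $\bar\varphi_v$ of $F$. Let $\psi$ be the composition of all the $\bar\varphi_v$, taken in a right-invariant order of $\Gamma$. Almost all factors are the identity and one is constant, so $\psi$ is well defined and constant. For each $\gamma$ the tuple $(\bar\varphi_{\gamma g_1},\dots,\bar\varphi_{\gamma g_n})$ maps $P$, and therefore $S$, into $S$. Compose these tuples in the order of $\gamma$. Since each map $\gamma\mapsto\gamma g_i$ is an order-preserving bijection, the result is $(\psi,\dots,\psi)$. It maps $S$ into $S$, and its value is a constant tuple.
\end{proof}

\subsection{Ideals of balanced relations}

In this subsection $\var$ is congruence distributive. A relation $R\le A^n$ is \emph{balanced} if every $R_{ij}$ is reflexive on $A$, and there is $m\ge1$ with $R_{ji}\subseteq R_{ij}^{\,m}$ for all $i\ne j$. Our goal is the following loop theorem.

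\begin{theorem}\label{th:loop}
Every smooth ideal of a balanced relation contains a constant tuple.
\end{theorem}

We begin with the only lemma that uses the terms $d_i$ directly. Let $W$ be a finite convex set and $A\in\var$. Suppose that we are given a subalgebra $R_c\le A^c$ and an ideal $T_c$ of $R_c$ for each trace $c$, and an ideal $N_w$ of $A$ for each $w\in W$. Call a map $W\to A$ \emph{loose} if its restrictions to the traces lie in the $R_c$. Call it \emph{tight} if they lie in the $T_c$ and its value at each $w$ lies in $N_w$.

\begin{lemma}\label{le:merge}
Let $\zeta,\kappa$ be tight, $o\in W$ and $L\subseteq W$. Suppose that the geodesic from $o$ to each $\ell\in L$ contains distinct vertices $o=p_0,p_1,\dots,p_s=\ell$, in this order, with the following property. For each $i\ge1$ and $b\in N_{p_{i-1}}$, some loose map takes the values $b,\kappa(p_i)$ at $p_{i-1},p_i$. Then some tight map agrees with $\zeta$ at $o$ and with $\kappa$ on $L$.
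\end{lemma}

\begin{proof}
It suffices to make $\zeta$ agree with $\kappa$ at one $\ell\in L$, keeping $\zeta(o)$ and all existing agreements. Choose loose maps $u_i$ with $u_i(p_{i-1})=\zeta(p_{i-1})$ and $u_i(p_i)=\kappa(p_i)$. Root $W$ at $o$. Let $W_i$ consist of $p_{i-1}$ and its descendants, omitting the proper descendants of $p_i$ if $i<s$. Every trace lies in some $W_i$, and these sets overlap only in $p_1,\dots,p_{s-1}$.

Use the map $d_i(\zeta,u_i,\kappa)$ on $W_i$. The definitions match at $p_i$, because $d_i(x,y,y)\approx d_{i+1}(x,x,y)$. The new map is tight, because $d_i$ absorbs its middle variable. It equals $\zeta$ at $o$. It equals $\kappa$ at $\ell$ and wherever $\zeta$ did.
\end{proof}

Let $R\le A^n$ be balanced, and let $E$ be an equivalence relation on $\{1,\dots,n\}$. Let $\pi_E$ be the composition, in lexicographic order, of the $R_{ij}$ with $(i,j)\in E$ and $i\neq j$. Put $\tau_E=\pi_E\cap\pi_E^{-1}$. This is a reflexive, symmetric, compatible relation containing those $R_{ij}$. It increases with $E$, and it is equality when $E$ is.

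Let $\delta_E$ be the distance in the graph $\tau_E$, which may be infinite. The $\delta_E$-ball of radius $r$ about $a$ is an ideal of $A$, being the second projection of the ideal $(\{a\}\times A)\cap\tau_E^{\,r}$ of $\tau_E^{\,r}$. From $R_{ji}\subseteq R_{ij}^{\,m}$ and $R_{ik}\subseteq R_{ij}\circ R_{jk}$ we obtain:

\begin{observation}\label{ob:steer}
Let $G$ be a set of labels that generates $E$. A composition of $mn^3$ reflexive relations, each of which contains $R_{ij}$ for all $(i,j)\in G$, contains $\tau_E$.
\end{observation}

Two vertices lie in the same \emph{$E$-component} if they are joined by steps with labels in $E$. These components are convex.

\begin{definition}
A smooth ideal $T$ of $R$, with domain $B$, is \emph{$E$-bounded} if there is $r$ with the following property. For every finite convex subset $W$ of an $E$-component, every $o\in W$ and every $a\in B$, some $T$-map $\sigma$ on $W$ has $\sigma(o)=a$ and $\delta_E(a,\sigma(w))\le r$ for all $w\in W$.

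We call $R$ \emph{tame} if every smooth ideal of every ultrapower of $R$ is $E$-bounded for all $E$.
\end{definition}

If for each $E$ some power of $\tau_E$ is transitive, then $R$ is tame. Indeed, this condition passes to ultrapowers, and it allows any $T$-map with $\sigma(o)=a$ to be used in the definition. We shall eventually see that every balanced relation is tame.

\begin{lemma}\label{le:tame}
Every smooth ideal $T$ of a tame balanced relation $R$ contains a constant tuple.
\end{lemma}

\begin{proof}
List the equivalence relations $E$ so that each comes after all those properly containing it. We treat them in turn. At the stage $E$ we pass to an ultrapower and shrink $T$ to a smooth ideal whose domain has finite $\delta_E$-diameter. Both operations preserve the bounds obtained earlier. After the last stage, where $E$ is equality, the domain is a singleton and we are done.

So assume that the domain $B$ of $T$ has finite $\delta_{E'}$-diameter for all $E'\supsetneq E$. Let $r$ witness that both $T$ and $R$ are $E$-bounded. Let $W$ be finite and convex, and let $W_1,\dots,W_k$ be its nonempty intersections with the $E$-components. We first note an extension property, which holds for $R$ as well as for $T$.

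\smallskip
$(*)$ \emph{A $T$-map on a nonempty convex set $U\subseteq W$ extends to $W$ so that the following holds for all $j$. If $W_j$ meets $U$, each value on $W_j$ is within $\delta_E$-distance $r+1$ of a value on $U\cap W_j$. Otherwise all values on $W_j$ are within distance $r+1$ of one of them.}
\smallskip

To prove this, first extend the map to the traces containing two vertices of $U$, and call all vertices assigned so far \emph{entries}. Now work outwards. At an entry $p$, use $E$-boundedness on the set formed by $p$ and the vertices of its component that lie beyond $p$. Then complete the traces beyond $p$ that meet this set, and treat the newly assigned vertices as entries. If $W_j$ meets $U$, each of its entries is equal or adjacent to a vertex of $U\cap W_j$. Otherwise its entries are pairwise adjacent. Values at adjacent vertices of $W_j$ are at distance at most $1$, so $(*)$ follows.

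Let $R^\sharp$ consist of the tuples $(b_1,\dots,b_k)\in A^k$ for which some $R$-map $\sigma$ on $W$ satisfies
\[
\delta_E(b_j,\sigma(w))\le r+2\qquad\text{for all $j$ and all }w\in W_j.
\]
Define $T^\sharp\le B^k$ in the same way, using $T$-maps. Then $T^\sharp$ is an ideal of $R^\sharp$, and by $(*)$ it is smooth with domain $B$. We claim that $T^\sharp$ contains a constant tuple. We may assume $k\ge2$.

For $j\ne l$ take a shortest path from $W_j$ to $W_l$. Its first label $(i,i')$ is not in $E$. Given $(b,b')\in R_{ii'}$, put $b$ on the first vertex of the path and $b'$ on all the others. This is an $R$-map, by reflexivity. Extending it by $(*)$ shows that $R^\sharp_{jl}\supseteq\tau_E\circ R_{ii'}$. Thus $R^\sharp_{jl}$ is reflexive. By Observation~\ref{ob:steer} one of its powers contains $\tau_{E'}$, where $E'$ is generated by $E$ and $(i,i')$. Hence there is $D\ge1$ with $B^2\subseteq(R^\sharp_{jl})^D$ for all $j\neq l$.

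In the tree for arity $k$, a geodesic of length $k^2D$ has some label at least $D$ times. So $R^\sharp$-maps take every pair of values in $B^2$ at its ends. Apply Lemma~\ref{le:merge} to a geodesic of length $sk^2D$, with every $N_w$ equal to $B$, and with $T^\sharp$-maps $\zeta$ and $\kappa$ having prescribed values at its first and last vertex, respectively. This shows that $T^\sharp$ is mixing. The claim now follows from Lemma~\ref{le:mix}.

Thus every finite convex set has a $T$-map with values in a $\delta_E$-ball of radius $r+2$. After passing to an ultrapower, the same is true of $\Gamma$. The $T$-maps on $\Gamma$ with values in this ball form a translation-invariant ideal of the algebra of all $R$-maps. Their restrictions to one edge form the required smooth ideal of $R$.
\end{proof}

We now use this special case to obtain a term. Let $W$ be a finite convex set with at least two vertices. Take a variable $x_v$ for each $v\in W$, and a variable $z_{uv}=z_{vu}$ for each pair of adjacent vertices of $W$. For a trace $c$, a set $I\subseteq W\setminus c$ and a vertex $v\in c$, let $\theta_{c,I,v}$ be the kernel of the endomorphism of $F(\bar x,\bar z)$ which sends
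\[
x_u\ (u\in I)\qquad\text{and}\qquad z_{uv}\ (u\in c\setminus\{v\})
\]
to $x_v$ and fixes the other variables.

\begin{lemma}\label{le:term}
There are terms $t(\bar x,\bar z)$ and $t_{c,I}(\bar x,\bar z)$, all absorbing $\bar z$, such that $t_{c,I}$ does not involve the variables $x_u$ with $u\in I$, and
\[
t\mathrel{\theta_{c,I,v}}t_{c,I}\qquad\text{for all $c$, $I$ and $v\in c$.}
\]
\end{lemma}

\begin{proof}
Let $A=F(\bar x,\bar z)$. The terms absorbing $\bar z$ form an ideal $B$ of $A$, as they form the preimage of $x$ in $F(x,\bar z)$. Let $R$ consist of the tuples $(q_{c,I,v})$ of elements of $A$ such that for each $(c,I)$ there is a \emph{witness}: an element of $A$ which does not involve the $x_u$ with $u\in I$, and is $\theta_{c,I,v}$-related to $q_{c,I,v}$ for all $v\in c$. Let $T$ be defined in the same way, with all entries and witnesses in $B$. Then $T$ is an ideal of $R$.

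Any $q$ can occur at the coordinate $(c,I,v)$. As the witness, and at the other coordinates belonging to $(c,I)$, use $q$ with $x_v$ substituted for all $x_u$, $u\in I$. Hence $T$ is smooth with domain $B$, and the projection of $R$ to two coordinates with different pairs $(c,I)$ is full.

The projection of $R$ to $(c,I,v)$ and $(c,I,v')$ is $\theta_{c,I,v}\circ\theta_{c,I,v'}$. One inclusion is clear. For the other, take the middle term of the composition and substitute $z_{vv'}$ for all $x_u$, $u\in I$. This preserves its class modulo both congruences and gives a witness. Therefore $R$ is balanced, with $m=2$.

Each $\tau_E$ is either full, or contains some of the congruences $\theta_{c,I,v}$ and is contained in their join. In the second case the join is the kernel of a substitution that sends every variable to a representative of its class. If there are $\nu$ variables, then each variable is $\tau_E^{\,\nu}$-related to its image under this substitution, and so is each term. Hence $\tau_E^{\,2\nu}$ equals the join and is transitive.

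So $R$ is tame, and Lemma~\ref{le:tame} gives a constant tuple $(t,\dots,t)\in T$. Its witnesses are the terms $t_{c,I}$.
\end{proof}

\begin{lemma}\label{le:bounded}
Every smooth ideal $T$ of a balanced relation $R$ is $E$-bounded for all $E$.
\end{lemma}

\begin{proof}
We use induction on $E$. The case of equality is trivial. Let $r_0$ witness $E'$-boundedness for all $E'\subsetneq E$. Let $W$ be a finite convex subset of an $E$-component, with at least two vertices. Fix $a$ in the domain of $T$. No constant chosen below depends on $W$ or $a$.

For $v,w\in W$, cut the geodesic from $v$ to $w$ greedily into shortest segments whose labels generate $E$, leaving a possibly empty remainder. Let $h(v,w)$ be the number of complete segments.

\smallskip
\noindent STEP 1. \emph{With $C=n(r_0+1)$, for each $v\in W$ there is a $T$-map $\sigma^v$ on $W$ such that $\sigma^v(v)=a$ and $\delta_E(a,\sigma^v(w))\le C(1+h(v,w))$ for all $w$.}

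Root $W$ at $v$, and let $E_w\subsetneq E$ be generated by the labels of the remainder ending at $w$. Call $w$ a \emph{break} if $w=v$, or if the pair $(h(v,w),E_w)$ differs from that of the parent of $w$. A break $p$, together with the descendants reached from it without meeting another break, forms a convex subset of an $E_p$-component.

Work outwards from $v$. On each such subset use $E_p$-boundedness, starting from the value at $p$, and then complete the traces whose top vertex lies in the subset. The geodesic from $v$ to $w$ contains at most $n(1+h(v,w))$ breaks, and the bound follows.

\smallskip
\noindent STEP 2. \emph{For each integer $C'\ge1$ there is $H(C')$ with the following property. If $h(v,\ell)\ge H(C')$ and $p_0$ is the first or second vertex of the geodesic from $v$ to $\ell$, then this geodesic contains further distinct vertices $p_1,\dots,p_s=\ell$, in this order, such that any two values at $\delta_E$-distance at most $C'(1+h(v,p_{i-1}))$ are taken at $p_{i-1},p_i$ by an $R$-map.}

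Put $M=2^{n^2}mn^3$. Among any $Mr$ complete segments, at least $mn^3r$ have the same set of labels. By Observation~\ref{ob:steer} and reflexivity, the relation along a geodesic containing $Mr$ complete segments therefore contains $\tau_E^{\,r}$. Define
\[
h_0=1,\qquad h_i=h_{i-1}+MC'(1+h_{i-1}),\qquad H(C')=h_s,
\]
and for $0<i<s$ let $p_i$ be the end of the $h_i$th segment.

\smallskip
Let $N$ be the $\delta_E$-ball of radius $r_1=C(1+H(C))$ about $a$. In the next two steps we combine the maps $\sigma^v$ into a $T$-map with values in $N$. The idea is to replace $\sigma^v$ by the constant $a$ far from $v$. Constant tuples need not belong to $T$, but the term of Lemma~\ref{le:term} will hide them.

For a trace $c$ let $\bar a$ be the constant tuple with value $a$ on $c$, and put
\[
\begin{array}{lll}
P(c,v)=\{\sigma^v|_c\}, & Q(c,v)=\{\sigma^v|_c\} & \text{if }v\in c,\\[2pt]
P(c,v)=\{\sigma^v|_c,\bar a\}, & Q(c,v)=R_c\cup\{\bar a\} & \text{if }v\notin c.
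\end{array}
\]
Let $F$ be the free algebra on the \emph{set} $A$, whose elements we now also regard as free generators. Let $R(c,v)$ be the subalgebra of $F^c$ generated by $Q(c,v)$, and let $T(c,v)$ be the ideal of $R(c,v)$ generated by $P(c,v)$.

\smallskip
\noindent STEP 3. \emph{For each $v\in W$ there is $\Phi_v:W\to F$ such that $\Phi_v|_c\in T(c,v)$ for all traces $c$, and all values of $\Phi_v$ lie in the ideal of $F$ generated by $N$.}

Root $W$ at $v$ and put $\Phi_v(v)=a$. For each neighbour $o$ of $v$, consider the convex set formed by $o$ and its descendants. On this set we apply Lemma~\ref{le:merge}, in the algebra $F$, to the relations $R(c,v)$ and $T(c,v)$. Let $N_w$ be the ideal of $F$ generated by $a$ and $\sigma^v(w)$. Take $\zeta=\sigma^v$, let $\kappa$ be the constant map $a$, and let $L$ consist of the vertices $w$ with $h(v,w)\ge H(C)$. Both maps are tight, as no trace of this set contains $v$.

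For $\ell\in L$ take the vertices $p_i$ of Step 2, with $C'=C$ and $p_0=o$. Every $R$-map, read as a map to the generators of $F$, is loose. So evaluation at $p_{i-1}$ maps the algebra of loose maps onto $F$. The values at $p_{i-1}$ of those loose maps that equal $a$ at $p_i$ therefore form an ideal of $F$. This ideal contains $a$, and by Steps 1 and 2 it contains $\sigma^v(p_{i-1})$. Hence it contains $N_{p_{i-1}}$, and Lemma~\ref{le:merge} applies.

The resulting maps define $\Phi_v$. It agrees with $\sigma^v$ on the traces containing $v$. At a vertex $w$ with $h(v,w)\ge H(C)$ its value is $a$. At any other vertex both generators of $N_w$ lie in $N$.

\smallskip
\noindent STEP 4. \emph{There is a $T$-map on $W$ with values in $N$.}

By downward induction on $U\subseteq W$ we construct maps $f_U:W\times A^U\to A$ with two properties.
\begin{enumerate}
\item[(i)] Let $c$ be a trace, and let $y_v\in Q(c,v)$ for $v\in U$. Write $y(w)=(y_v(w))_{v\in U}$. Then $(f_U(w,y(w)))_{w\in c}$ lies in $R_c$. It lies in $T_c$ if $y_v\in P(c,v)$ for all $v\in U$.
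\item[(ii)] $f_U(w,y)\in N$ for all $w\in W$ and $y\in N^U$.
\end{enumerate}
Then $f_\emptyset$ is the required map.

For adjacent $u,v\in W$ choose an $R$-map $z_{uv}$ on $W$ with value $a$ at both $u$ and $v$. This is possible by reflexivity. With $t$ from Lemma~\ref{le:term}, put
\[
f_W(w,y)=t(y,\bar z(w)).
\]
Property (ii) holds because $N$ is an ideal and $t$ absorbs $\bar z$. To check (i), let $I$ be the set of those $v\notin c$ for which $y_v=\bar a$. At a vertex $w\in c$, the variables $x_w$, $x_u$ $(u\in I)$ and $z_{uw}$ $(u\in c\setminus\{w\})$ all receive the value $a$. Hence
\[
t(y(w),\bar z(w))=t_{c,I}(y(w),\bar z(w))\qquad\text{for all }w\in c.
\]
So the tuple in (i) is obtained by applying the single term $t_{c,I}$ to the tuples $y_v$ with $v\notin I$ and the tuples $z_{uv}|_c$. All of these lie in $R_c$. If every $y_v$ is in $P(c,v)$, then the $y_v$ with $v\notin I$ lie in the ideal $T_c$, and $t_{c,I}$ absorbs the other arguments. This proves (i).

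Now let $v\in U$ and $U'=U\setminus\{v\}$. Define $f_{U'}(w,y')$ to be the image of $\Phi_v(w)$ under the homomorphism $F\to A$ which sends each generator $b$ to $f_U(w,(b,y'))$. Here $b$ occupies the coordinate $v$.

Fix $c$ and tuples $y_u\in Q(c,u)$ for $u\in U'$. The homomorphisms at the vertices of $c$ combine to a homomorphism $F^c\to A^c$. By (i) for $U$, it maps $Q(c,v)$, and hence $R(c,v)$, into $R_c$. If all $y_u$ lie in $P(c,u)$, then the preimage of $T_c$ in $R(c,v)$ is an ideal containing $P(c,v)$, so it contains $\Phi_v|_c$. This gives (i) for $U'$. Similarly, for $y'\in N^{U'}$ the preimage of $N$ in $F$ is an ideal containing the generators in $N$, so it contains $\Phi_v(w)$. This gives (ii).

\smallskip
\noindent STEP 5. It remains to obtain the value $a$ at a given vertex $o$. Apply Lemma~\ref{le:merge} in $A$ to the relations $R_c$ and $T_c$, with $\zeta=\sigma^o$ and with $\kappa$ the map from Step 4. Let $N_w$ be the ball about $a$ of radius $r_1+C(1+h(o,w))$. Put $C'=C+2r_1$, and let $L$ consist of the vertices $w$ with $h(o,w)\ge H(C')$.

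An element of $N_w$ and a value of $\kappa$ are at distance at most $C'(1+h(o,w))$, so Step 2 verifies the hypothesis of the lemma. We obtain a $T$-map with value $a$ at $o$, all of whose values are within distance $r_1+C(1+H(C'))$ of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loop}]
Ultrapowers of a balanced relation are balanced. So every balanced relation is tame by Lemma~\ref{le:bounded}, and Lemma~\ref{le:tame} applies.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Take a $(2,3)$-minimal instance over a CD variety. Its \emph{incidence graph} joins each constraint to the variables in its scope, and it is connected. Consider its universal cover. The deck transformations act transitively on the fibre over each variable. Let $\mathcal A$ be the algebra of all assignments to the copies of the variables that satisfy all copies of the constraints. Since the cover is a tree, every value at a copy of a variable extends to a member of $\mathcal A$.

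We prove by induction on $Y\subseteq V$ that, after the instance is replaced by an ultrapower, some member of $\mathcal A$ is constant on the fibre over each variable in $Y$. The case $Y=\emptyset$ is clear. For $Y=V$ we get a solution in an ultrapower, and hence a solution of the original instance.

Suppose that $\sigma\in\mathcal A$ is constant on each fibre over $Y$, and let $y\notin Y$. The members of $\mathcal A$ that agree with $\sigma$ on these fibres form an ideal $\mathcal S$, invariant under deck transformations. Take $n\ge2$ distinct copies $y_1,\dots,y_n$ of $y$, and let $R$ and $T$ be the projections of $\mathcal A$ and $\mathcal S$ to them. Then $T$ is an ideal of $R$, and it is smooth by invariance.

Moreover $R_{ij}=R_p$, where $p$ is the closed walk of variables under the path from $y_i$ to $y_j$. By Observation~\ref{ob:walk}, $R$ is balanced. By Theorem~\ref{th:loop}, some member of $\mathcal S$ is constant on $y_1,\dots,y_n$. Thus every finite part of the fibre over $y$ can be made constant, and compactness completes the induction. \qed

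\section{Proof of Theorem~\ref{th:sd}}

\subsection{Necessity}

We use the characterization of Kearnes and Kiss \cite[Theorems 8.1 and 8.14]{KK}. A variety is $\SD$ if it satisfies an idempotent Mal'cev condition that fails in the variety of semilattices and in every nontrivial variety of modules.

Consider the five ternary relations on $\mathbb Z$ given by
\begin{gather*}
x+y+z=0,\qquad x+y+z=1,\\
x>\min(y,z),\qquad y>\min(x,z),\qquad z>\min(x,y).
\end{gather*}
All their binary projections are full. So the subalgebras of $F(\mathbb Z)^3$ that they generate, imposed on the same three variables, form a $(2,3)$-minimal instance of finite diameter. A solution consists of five idempotent terms which, applied to tuples from the five relations, produce the same triple in $F(\mathbb Z)^3$. This is a finite system of linear identities.

These identities fail in $(\mathbb Z,\min)$, because $\min$ preserves the last three relations and they have no common tuple. They also fail in any module with an element $u\ne0$. Indeed, substitute $ku$ for the generator $k$. Idempotent terms preserve the sum of the three coordinates when it is the same in all arguments, so the sum of the common triple would be both $0$ and $u$. Hence the variety is $\SD$.

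\subsection{Sufficiency}

Let $\var$ be $\SD$, and let $G$ be the incidence graph of a $(2,3)$-minimal instance of finite diameter. A \emph{system} on $G$ assigns a nonempty algebra in $\var$ to each vertex and a subdirect compatible relation to each edge. Our instance gives a system: the algebra at a constraint is the constraint itself, and the relations are the graphs of the projections. Each walk in $G$ defines a relation by composition.

Below, \emph{subgraph} means a connected subgraph of $G$ with at least one edge. Values at vertices of a subgraph $K$ are \emph{$K$-linked} if they are related by some walk in $K$. We call $K$ \emph{settled} if any two such values are $K$-linked. Subgraphs containing a settled subgraph are settled. A walk is \emph{$(K,N)$-rich} if it lies in $K$ and is a concatenation of $N$ walks, each using every edge of $K$. A system is \emph{Prague} if there is $N\ge1$ such that, for all $K$, every $(K,N)$-rich walk relates any two $K$-linked values at its ends.

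Our system is Prague. To see this, let $p$ be a closed walk in $K$ that starts at a variable $x$ and uses every edge of $K$. By Observation~\ref{ob:walk}, any two $K$-linked values of $x$ are related by a power of $R_p$. By finite diameter one power serves for all pairs. Hence any two $K$-linked values of variables are joined by a sequence of adjacent values of bounded length, all at variables of $K$. By Observation~\ref{ob:walk} again, they are related by every sufficiently rich walk. For a walk that starts or ends at a constraint, first remove its initial or final edge.

\begin{lemma}\label{le:settle}
Let $\mathcal I$ be a Prague system and $K$ a maximal unsettled subgraph. There is a Prague system $\mathcal I'$ with a homomorphism to an ultrapower of $\mathcal I$, in which $K$ and all subgraphs settled in $\mathcal I$ are settled.
\end{lemma}

\begin{proof}
Let $N$ be the Prague constant of $\mathcal I$, and fix a vertex $x$ of $K$. A \emph{pattern} is a graph with a homomorphism to $G$. A solution of a pattern assigns values in $\mathcal I$ to its vertices, respecting the relations on its edges. Two vertices of a pattern are \emph{$K'$-connected} if they are joined by a path lying over $K'$. We build patterns from one vertex by three operations.
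\begin{enumerate}
\item Attach a pendant edge.
\item Take vertices $u,v$ over a subgraph $K'$, such that they are $K'$-connected or $K'$ is settled. Join them by a new path, an \emph{ear}, lying over a $(K',3N)$-rich walk.
\item To a class of $K$-connected vertices that has no hub, attach a pendant path lying over a walk in $K$ that uses every edge of $K$ and ends at $x$. Call its end the \emph{hub} of the class.
\end{enumerate}

Let $K''$ be unsettled. No operation makes two old vertices newly $K''$-connected. Indeed, if a path over $K''$ traverses an ear over $K'$, then $K'\subseteq K''$. So $K'$ is unsettled, and the ends of the ear were already $K'$-connected.

It follows that distinct hubs are never $K''$-connected. Otherwise they were so when the later one was created. The connecting path then contained the whole pendant path of that hub, so $K''\supseteq K$. By maximality $K''=K$, which contradicts (3).

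Next we show that, for vertices $u,v$ of a finite pattern built in this way, the projection of its solutions to $(u,v)$ is the relation of some walk from $u$ to $v$ in the pattern. We use induction on the number of ears. Adding a pendant edge preserves the statement, by subdirectness. Suppose that the last operation added an ear over $K'$. Cut the ear into three $(K',N)$-rich pieces, and delete a piece with neither $u$ nor $v$ in its interior. In any solution of what remains, the values at the ends of this piece are $K'$-linked, so the piece can be filled in. The projection is therefore unchanged. What remains is a pattern with fewer ears and with two pendant paths attached, so the induction applies.

Suppose that a finite pattern has at least two hubs, and let $T$ be the projection of its solutions to the hubs. By the above, $T$ is smooth, and each $T_{ij}$ is the relation of a closed walk at $x$ whose edges form a settled subgraph.

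Every sufficiently long sequence of subsets of a fixed finite set contains $N$ consecutive nonempty blocks with the same union. (Cut it into $N$ long blocks. Either each has the same union as the whole sequence, or we use induction inside one with a smaller union.) So every sufficiently long concatenation of our closed walks contains a $(K',N)$-rich part, with $K'$ settled. The relation of this part is full, and hence so is that of the concatenation. Thus $T$ is mixing. By Lemma~\ref{le:mix} the pattern has a solution that is constant on the hubs.

Perform countably many operations so that, in their union $\Pi$, every vertex has a neighbour over each incident edge of $G$, every class of $K$-connected vertices has a hub, and every permitted ear has been added. Let $X$ be obtained from $\Pi$ by identifying all hubs. By compactness, $X$ has a solution in an ultrapower of $\mathcal I$. Define $\mathcal I'$ by placing at each vertex of $G$ the free algebra on the vertices of $X$ over it, and on each edge the relation generated by the edges of $X$ over it. The solution of $X$ extends to the required homomorphism.

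Two vertices that are $K'$-connected in $X$ are either $K'$-connected in $\Pi$, or both $K'$-connected in $\Pi$ to hubs. In either case every $(K',6N+1)$-rich walk between their images lifts to a walk between them in $X$. In the first case use one ear. In the second, cut the walk at a visit to $x$ and use two ears.

Now map each generator over $K'$ to its class of $K'$-connectedness in $X$, and extend this to homomorphisms into the free algebra on the set of classes. Any two $K'$-linked values in $\mathcal I'$ have the same image. Conversely, suppose that two values have the same image $q$, and take a $(K',12N+2)$-rich walk between their vertices. Cut it into two $(K',6N+1)$-rich halves. Choose a representative of each class over the middle vertex, and evaluate $q$ at these representatives. By the previous paragraph, the two halves relate the resulting element to the two given values. So $\mathcal I'$ is Prague.

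Finally, if $K'=K$ or $K'$ is settled in $\mathcal I$, then $X$ has only one class of $K'$-connectedness. By idempotence all values have the same image, so $K'$ is settled in $\mathcal I'$.
\end{proof}

Applying Lemma~\ref{le:settle} repeatedly, we obtain a system in which every edge of $G$ is settled, together with a homomorphism to an ultrapower of the original system. In that ultrapower, two values of a variable that are linked along a single edge are equal, since the relation on the edge is the graph of a projection. So the homomorphism is constant on the algebra at each variable. These constants satisfy every constraint. Hence the ultrapower has a solution, and so does the original instance. \qed

\end{document}
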